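# Sharp capacity scaling of planar line-of-sight wireless networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider $n$ random nodes in a square whose side is $W\ge\sqrt n$ wavelengths, communicating over static line-of-sight channels. Lee and Chung determined the capacity up to a factor $n^{\epsilon}$. We show that it is $\Theta(W\log^3(n/W))$ whenever $n/W$ exceeds a fixed power of $\log n$. For all other $W$ we determine it within a factor $O(\log^4 n)$. The lower bound shows that the upper bound $O(W\log^2W)$ previously stated for this channel is false.

## 1. Model and results

Nodes $z_1,\dots,z_n$ are independent and uniform in $[0,1]^2$. Put $\kappa=2\pi W$. In each channel use,

$$
Y_i=n^{-1/2}\sum_{j\ne i}k(z_i-z_j)X_j+Z_i,\qquad k(z)=\frac{e^{\mathrm i\kappa|z|}}{|z|}. \tag{1}
$$

The noises are independent $\mathcal{CN}(0,1)$, and each node has average power at most $1$. A permutation pairs sources with destinations. The capacity $T$ is $n$ times the supremum of the rates that all pairs can achieve simultaneously.

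Up to complex conjugation, this is the model of Lee and Chung [1]. Their dense network has $W=1/\lambda$, and their extended network has $W=\sqrt n/\lambda$. A fixed change of power changes $T$ by at most a constant factor, by bursty transmission. We assume throughout that $W\ge\sqrt n$, which follows from their far-field assumption.

Codes may depend on the positions. Since the channel is static, giving channel knowledge only to receivers, as in [1], does not change $T$. Indeed, distributing all gains to precision $t^{-2}$ takes $O(\log t)$ nats, and this rounding changes the law of a transmission of length $t$ by $o(1)$ as $t\to\infty$.

Logarithms are natural, and $c,C$ are positive absolute constants. "W.h.p." means with probability tending to $1$ as $n\to\infty$.

### Previous results

Lee and Chung [1], and independently Özgür, Lévêque and Tse [2], proved

$$T\ge c_\epsilon\min(n,W)^{1-\epsilon}$$

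using the hierarchical cooperation of [3]. The upper bound stated in [1] is $C\min(W\log^2W,\ n\log n)$. Its first term, also stated in [2], is imported from Franceschetti, Migliore and Minero [4]. I know of no sharper result for (1).

Even with independent random phases and an optimized number of layers, the known hierarchical schemes lose a factor $\exp(\Theta(\sqrt{\log n}))$ [5, 6]. Interference alignment avoids this loss for time-varying fading [7], but the channel (1) does not vary.

### New results

**Theorem 1.** Let $W=W(n)\ge\sqrt n$. The following hold w.h.p.

**(a)** For a uniformly random pairing, $T\le C\min\{n,\ W\log^3(2+n/W)\}$.

**(b)** If $W\le n/(\log n)^{2000}$, then $T\ge cW\log^3(n/W)$ for every pairing.

**(c)** For every pairing, $T\ge c\min\{n/\log^4n,\ W/\log^3n\}$.

Thus, for random pairing,

$$
T=\Theta\big(W\log^3(n/W)\big)\qquad\text{when }\sqrt n\le W\le n/(\log n)^{2000}.
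$$

For example, an extended network with fixed wavelength $\lambda\le1$ has capacity $\Theta(\sqrt n\log^3n)$. For larger $W$, parts (a) and (c) differ by a factor $O(\log^4n)$. Whether $T=\Theta(n)$ for $W\ge n$ remains open. The results are asymptotic, and neither the constants nor the exponent $2000$ are optimized.

Taking $W=n^\beta$ with $1/2<\beta<1$ shows that the bound $O(W\log^2W)$ in [1, Theorems 2 and 4] and in [2] fails for (1). Their scaling exponents are unaffected. The kernel $k$ is a spherical wave restricted to a plane and does not solve the planar Helmholtz equation, so our result does not contradict such a bound for cylindrical propagation.

### Method

Section 3 builds a cooperation hierarchy in which each layer expands the data by only a factor $1+O(1/\log n)$. It uses the multiple-access recursion of Özgür and Lévêque [8] and quantizes far above the noise level, an idea used for relay networks in [9].

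Sections 4 and 5 use this hierarchy for local cooperation, turning the network into about $W$ almost independent beams. Along each beam, about $\log^2(n/W)$ modes cross every cut, and each mode carries about $\log(n/W)$ nats. Section 6 proves the matching converse.

Throughout, write

$$\ell=\log n,\qquad R=n/\kappa\le\sqrt n\le\kappa .$$

## 2. Tools

**Noisy network coding** [10, Theorems 1 and 2]. Consider a discrete memoryless network with one destination $d$. Choose independent inputs $X_j$, and at each node a test channel producing $U_j$ from $Y_j$. Source rates are achievable if, for every node set $\Omega$ that contains a source but not $d$, the total rate of the sources in $\Omega$ is less than

$$
I(X_\Omega;U_{\Omega^c},Y_d\mid X_{\Omega^c})-I(Y_\Omega;U_\Omega\mid X,U_{\Omega^c},Y_d). \tag{2}
$$

As usual, continuous outputs are handled by fine quantization, and noiseless links of arbitrary rate by blocking.

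Our schemes use shared randomness. Their power bounds hold for every value of it, so it can be fixed at the end by averaging. Shared random pads make all messages uniform and independent.

**Lemma 2.** Suppose several sessions, each with one destination, share a memoryless medium with finite input alphabets. Suppose each satisfies the conditions (2) when all inputs of all sessions are independent and uniform. Then all sessions can run simultaneously, with all transmitted symbols independent and uniform.

*Proof.* Identify each alphabet with a cyclic group. Add a fresh uniform dither to every input, and reveal a session's dithers to its destination as part of that node's output. For a given session, the symbols transmitted by the other sessions are then uniform and independent of its own inputs and of the past. So it sees a memoryless network. Conditioning on its dithers shows that (2) is unchanged. A union bound over sessions finishes the proof. ∎

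**Sampling** [11, Lemma 1 and the remark following it]. Let $v_1,\dots,v_m$ be i.i.d. in a separable Hilbert space, with $\|v_i\|\le b$. If $\|\mathbb Ev_1v_1^*\|\le1$, then

$$\Pr\Big(\big\|m^{-1}\textstyle\sum v_iv_i^*-\mathbb Ev_1v_1^*\big\|\ge1\Big)\le4m^2e^{-m/(24b^2)}.$$

Rescaling removes the normalization. For $m\le n$, with probability at least $1-n^{-10}$,

$$
\Big\|\sum v_iv_i^*\Big\|\le C\big(m\|\mathbb Ev_1v_1^*\|+b^2\ell\big). \tag{3}
$$

**Oscillatory integrals.** Let $a$ be smooth and compactly supported, and let $\phi$ be smooth and real with $\phi_{yy'}\ne0$ on the support of $a$. Hörmander's estimate [12, Chapter IX, §1] says that the operator on $L^2(\mathbb R)$ with kernel $a(y,y')e^{\mathrm it\phi(y,y')}$ has norm $O(t^{-1/2})$, uniformly over compact families of $a$ and $\phi$. By rescaling, if $|x|\asymp r$ and $y,y'$ range over a common interval of length $O(r)$, then

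$$
\|k(x,y-y')\|_{L^2(dy')\to L^2(dy)}^2\le C/(\kappa r). \tag{4}
$$

**Node counts.** By Chernoff's bound, there is a constant $C_1$ such that, w.h.p., every dyadic square of area at least $C_1\ell/n$ contains between half and twice its expected number of nodes.

## 3. Cooperation with polylogarithmic loss

**Proposition 3.** W.h.p., the following holds for every $\zeta\in(0,1]$. Suppose every message joins nodes at sup-distance at most $\zeta$, and every node sends and receives at most $b$ nats. Then all messages can be delivered in

$$C\ell^3(\ell+R\zeta)\,b$$

channel uses, with error probability tending to $0$ as $b\to\infty$.

Taking $\zeta=1$ gives Theorem 1(c).

### 3.1 Geometry

A level-$j$ square is a dyadic square of side $\delta=2^{-j}$. Its *core* is the concentric square of side $\delta/4$, which is a union of level-$(j+3)$ squares. Let $J$ be the largest integer with $4^{-J-3}\ge C_1\ell/n$.

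A *step* at level $j\in[1,J]$ moves data from a region $A(Q)$ to the core of $Q$, for every level-$j$ square $Q$. There are two kinds.

- In an *initial step*, $A(Q)=Q+\delta t$ for a fixed $t\in\{-1,0,1\}^2\setminus\{0\}$. Squares with no such neighbour stay idle.
- In a *descent step*, $A(Q)$ is the core of the parent of $Q$.

In both cases, sup-distances between $A(Q)$ and the core of $Q$ lie in $[\delta/8,2\delta]$.

Put $s=\lceil\ell\rceil$. Divide the squares into $s^2$ classes by their coordinates modulo $s$, and serve the classes in turn. While $Q$ is served, every node of $A(Q)$ transmits symbols $\pm\sqrt\ell$. A node lies in at most four regions $A(Q)$, so its average power is at most $4\ell/s^2\le1$.

**Lemma 4.** W.h.p., the following holds for every step and every $Q$. Let $H$ be the channel matrix from all nodes transmitting while $Q$ is served to the nodes in the core of $Q$.

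1. Entries from $A(Q)$ have squared modulus $\asymp1/(n\delta^2)$.
2. In each row, the other entries have total squared modulus at most $C/\ell$.
3. $\|H\|^2\le C\ell(1+R\delta)$.

*Proof.* The first claim is immediate. The $i$-th ring of other active regions contains at most $8i$ regions, each with $O(n\delta^2)$ nodes at distance at least $cis\delta$. Their total contribution is at most $C\sum_{i\le n}i/(is)^2\le C/\ell$. This proves the second claim, and shows that every row has bounded length.

Let $B$ be the core and $\mathcal A$ the union of the active regions. Let $K:L^2(\mathcal A)\to L^2(B)$ have kernel $k(z-z')$. Split $\mathcal A$ into $O(\ell)$ pieces, according to the dyadic size $r\ge\delta/8$ of the sup-distance to $B$ and the coordinate attaining it.

For a horizontally separated piece, apply (4), use Cauchy–Schwarz in $x'$, and integrate in $x$. Its squared norm is at most $Cr\delta/(\kappa r)=C\delta/\kappa$. Vertically separated pieces are symmetric. Summing gives $\|K\|^2\le C\ell\delta/\kappa$.

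Condition on which nodes lie in $B$. For each other node, regard

$$v_i=n^{-1/2}k(\cdot-z_i)\mathbf 1_{\mathcal A}(z_i)$$

as a vector in $L^2$ of the uniform probability measure on $B$. Then $\|v_i\|^2\le C/(n\delta^2)$ and $\|\mathbb Ev_iv_i^*\|\le C\|K\|^2/(n\delta^2)$. By (3), the Gram matrix of these vectors has norm at most $C\ell/(\kappa\delta)+C\ell/(n\delta^2)$.

Now fix the positions outside $B$. The $O(n\delta^2)$ rows of $H$ are i.i.d., have bounded length, and have this Gram matrix as their second moment. A second use of (3) gives the third claim. Take a union bound over the $O(n)$ cases. ∎

### 3.2 One step

**Lemma 5.** Suppose that, for each $Q$ and each node $v\in Q$, there are $b$ nats for $v$ spread equally among the nodes of $A(Q)$. In $C\ell^3(1+R\delta)b$ channel uses, these can be replaced by $(1+C/\ell)b$ nats spread equally among the nodes in the core of $Q$. The old data for $v$ can be decoded from the new data for $v$, with error probability tending to $0$ as $b\to\infty$.

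*Proof.* Each active square serves its destinations one at a time, adding dummy sessions as needed. Write $A$ and $B$ for its sets of transmitting and receiving nodes. Write the inputs as $\sqrt\ell\,\xi_i$, with independent uniform signs $\xi_i$.

Model the storage at each receiver as a noiseless link to a decoder. Let $U_j$ be $Y_j$ plus independent $\mathcal{CN}(0,\nu)$ noise, where

$$\nu=C\ell^2(1+R\delta)\ge\|I+\ell HH^*\|.$$

The covariance of $U$ is then at most $2\nu I$.

For a uniform sign $\xi$ and a real variable $V$, Pinsker's inequality and Cauchy–Schwarz give

$$I(\xi;V)\ge\tfrac12\mathbb E\big[\mathbb E(\xi\mid V)^2\big]\ge\frac{(\mathbb E\xi V)^2}{2\mathbb EV^2}.$$

For $F\subseteq B$, let $h_i$ be column $i$ of $H$ restricted to $F$. Taking $V=\operatorname{Re}h_i^*U_F$ gives $I(\xi_i;U_F)\ge\ell\|h_i\|^2/(4\nu)$. By independence of the signs and Lemma 4(1), for $S\subseteq A$,

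$$
I(\xi_S;U_F\mid\xi_{A\setminus S})\ge\sum_{i\in S}I(\xi_i;U_F)\ge r\frac{|S||F|}{|A||B|},\qquad r=\frac{c\ell n\delta^2}{\nu}.
$$

By Lemma 4(2), noise plus interference has variance at most a constant $C_0$ at each receiver. With $E=B\setminus F$,

$$I(Y_E;U_E\mid\xi_A,U_F)\le\sum_{j\in E}I(Y_j;U_j\mid\xi_A)\le|E|C_0/\nu.$$

Give each storage link the rate $r/|B|+C_0/\nu$. For the cut $\Omega=S\cup E$, expression (2) is at least

$$r\frac{|S||F|}{|A||B|}+r\frac{|E|}{|B|}\ge r\frac{|S|}{|A|}.$$

By Lemma 2, total rate $(1-1/\ell)r$ is achievable. The total storage rate is $r+|B|C_0/\nu\le(1+C/\ell)r$. There are $s^2$ classes and at most $2n\delta^2$ destinations per square. The time is therefore at most $Cs^2n\delta^2b/r\le C\ell^3(1+R\delta)b$. ∎

### 3.3 Proof of Proposition 3

Let $j_0$ be the largest $j\in[1,J]$ with $2^{-j}\ge\zeta$, or $1$ if there is none. Then $R2^{-j_0}\le C(R\zeta+\ell)$.

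The endpoints of a message lie in equal or touching level-$j_0$ squares. Choose a square that touches both and differs from both, and relay the message in equal parts through its nodes. This reduces the problem to sixteen tasks, one for each of the two legs and eight offsets $t$. In each task, every $v\in Q$ needs $O(b)$ nats spread equally over $Q+2^{-j_0}t$.

For each task, apply an initial step at level $j_0$, followed by descent steps down to level $J$. The data grow by at most $(1+C/\ell)^J=O(1)$. The time is at most

$$Cb\sum_{j=j_0}^J\ell^3(1+R2^{-j})\le C\ell^3(\ell+R\zeta)b.$$

Finally, each $v$ collects its data from the core of its level-$J$ square. Use the same classes and power, with one point-to-point link active per square. The squared gain is at least $c/\ell$ and the interference is bounded, so each link has rate at least $c$. Each square has $O(\ell)$ destinations, so this takes time $O(s^2\ell b)$. Node $v$ then decodes the steps in reverse order. ∎

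## 4. A relay line of rate $\log^3L$

Let $L$ be a large power of $4$. For integers $r\ge1$, define

$$
\begin{aligned}
g(r)&=L^8\sum_{i=0}^8(-1)^i\binom8i\Big(r-\frac{i+1}L\Big)^{-1/2}\\
&=\int_0^\infty e^{-rs}e^{s/L}\big[L(e^{s/L}-1)\big]^8\frac{ds}{\sqrt{\pi s}}.
\end{aligned}\tag{5}
$$

Since $s\le L(e^{s/L}-1)\le se^{s/L}$, we have $0<g(r)\le Cr^{-17/2}$.

The next lemma is a lower-bound counterpart of the logarithmic numerical-rank bounds for Cauchy and Hankel matrices [13].

**Lemma 6.** There are $p\asymp\log^2L$ distinct integers $t_i\in[1,L/2]$ such that $G=(g(t_i+t_j))_{i,j\le p}$ has least eigenvalue at least $L^{-1/4}$.

*Proof.* Put

$$\theta=\frac1{140},\quad\gamma=\frac{\pi^2}{\theta\log L},\quad p=\Big\lfloor\frac{\theta\log L}{8\gamma}\Big\rfloor,\quad t_i=\lceil L^{\theta/2}e^{2\gamma i}\rceil.$$

For large $L$, we have $t_i\le L^\theta$ and $t_{i+1}\ge e^\gamma t_i$. The Cauchy determinant formula for $\mathcal C=(1/(t_i+t_j))$ gives

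$$
(\mathcal C^{-1})_{ii}=2t_i\prod_{j\ne i}\Big(\frac{t_i+t_j}{t_i-t_j}\Big)^2\le2L^\theta\prod_{j\ge1}\coth^4\frac{\gamma j}2\le2L^\theta e^{\pi^2/\gamma}=2L^{2\theta}.
$$

Here we used $\int_0^\infty\log\coth(u/2)\,du=\pi^2/4$. Hence $\lambda_{\min}(\mathcal C)\ge1/\operatorname{tr}\mathcal C^{-1}\ge L^{-3\theta}$.

For a real unit vector $v$, let $f(s)=\sum v_ie^{-t_is}$. Then $\int_0^\infty f^2\ge L^{-3\theta}$ and $f^2\le p$. So the integral of $f^2$ over $s\ge L^{-4\theta}$ is at least $L^{-3\theta}/2$. The weight multiplying $e^{-rs}$ in (5) is at least $cs^{15/2}$. Therefore $v^{\mathsf T}Gv\ge cL^{-33\theta}\ge L^{-1/4}$. ∎

Consider stations $1,\dots,N$, where $2L\le N\le L^5$. Their inputs $X_j$ lie in the set of $M=\sqrt L$ equally spaced points from $-1$ to $1$. Set $X_j=0$ for $j\le0$. Through a memoryless channel, station $j$ observes the real number

$$
S_j=\sum_{r\ge1}g(r)X_{j-r}+E_j. \tag{6}
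$$

The errors $E_j$ may depend on the inputs and on one another. The first $L$ stations act jointly as the source, and the last $L$ act jointly as the destination.

**Lemma 7.** Suppose $\mathbb EE_j^2\le L^{-14}$ for all $j$ under independent uniform inputs. Then each station can reduce its observation to $O(\log L)$ nats in such a way that every cut value (2) is at least $c\log^3L$.

*Proof.* Let $D_j$ be independent and uniform on $L^{-6}\mathbb Z\cap[0,1)$, known to station $j$ and to the destination. Let $V_j$ be $\lfloor LS_j+D_j\rfloor$, clipped to $[-L^2,L^2]$. Compare it with

$$V_j^\circ=\Big\lfloor L\sum_{r=1}^Lg(r)X_{j-r}+D_j\Big\rfloor.$$

Averaging over $D_j$ gives

$$\Pr(V_j\ne V_j^\circ)\le L\Big(\mathbb E|E_j|+\sum_{r>L}g(r)\Big)+L^{-6}\le3L^{-6}.$$

By Fano's inequality, $H(V\mid V^\circ)+H(V^\circ\mid V)\le CNL^{-6}\log L=o(1)$.

From now on, condition all entropies on $D$. Using $V_j$ as both output and description, the value (2) is

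$$
H(V_{\Omega^c}\mid X_{\Omega^c})-H(V\mid X)\ge H(V^\circ_{\Omega^c}\mid X_{\Omega^c})-o(1). \tag{7}
$$

We first reduce to cuts that split the line into two intervals. For $L\le j\le N-L$, the entropy $F=H(V^\circ_{>j}\mid X_{>j})$ does not depend on $j$. Indeed, only $V^\circ_{j+1},\dots,V^\circ_{j+L}$ can remain undetermined, and their definition is translation invariant.

Put $P_j=(X_j,V_j^\circ)$. Then $H(P_{>j})=(N-j)\log M+F$, so $H(P_j\mid P_{>j})=\log M$ for $L<j\le N-L$. The set $\Omega^c$ contains the last $L$ stations and none of the first $L$. By the chain rule, and since conditioning reduces entropy,

$$H(P_{\Omega^c})\ge H(P_{>N-L})+\sum_{j\in\Omega^c,\ j\le N-L}H(P_j\mid P_{>j})=|\Omega^c|\log M+F.$$

Thus (7) is at least $F-o(1)$.

To bound $F$, fix all inputs except $X_{j-t_1},\dots,X_{j-t_p}$. These affect the sums at stations $j+t_1,\dots,j+t_p$ through the matrix $G$. By Lemma 6, two different input choices change some sum by at least $L^{-3/4}/\sqrt p>1/L$. They therefore give different values of $V^\circ_{>j}$. Hence $F\ge p\log M\ge c\log^3L$. ∎

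## 5. Proof of Theorem 1(b)

Let $L$ be the largest power of $4$ not exceeding $R^{1/300}$. For large $n$, the hypothesis gives $L\ge\ell^6$. Set

$$\sigma=L^{-3},\qquad h=L^{-5},\qquad\varepsilon=L^{-6},\qquad\rho=L^{-66}.$$

Let $\tau$ be the power of $2$ in $[L^{60}/R,\,2L^{60}/R)$, and put $m=\lfloor n\tau/2\rfloor$. Then

$$
m\asymp\kappa L^{60},\qquad\tau\le2L^{-240},\qquad\kappa\tau\ge L^{60},\qquad\rho\sqrt\kappa\ge\kappa^{1/4}. \tag{8}
$$

Call the dyadic squares of side $\sigma$ *cells*, and those of side $\rho$ *tiles*. Also divide the unit square into vertical *strips* of width $\tau$. W.h.p., every strip contains at least $m$ nodes. Call its $m$ nodes of lowest index its *antennas*. Conditional on strip membership, these are independent and uniform in their strips.

A quantity is *negligible* if it is $O(n^{-A})$ for every fixed $A$.

### 5.1 Beams

Fix a real $\varphi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\varphi(t+j)^2=1$. Let $q(\eta)=\sqrt{\kappa^2-\eta^2}$. A *beam* is a pair $w=(w_1,w_2)\in\mathbb Z^2$ for which $\eta_w=2w_1\sqrt\kappa$ satisfies $|\eta_w|\le10\kappa/\sqrt{101}$. The functions

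$$f_w(\eta)=\kappa^{-1/4}\varphi(\eta/\sqrt\kappa-2w_1)\,e^{-2\pi\mathrm iw_2\eta/\sqrt\kappa}$$

are orthonormal, and $q\ge\kappa/11$ on their supports. Define

$$\psi_w(x,y)=\frac1{\sqrt{2\pi}}\int f_w(\eta)e^{\mathrm i(q(\eta)x+\eta y)}\,d\eta.$$

Define $\tilde\psi_w$ in the same way, with the extra factor $\beta(\eta)=e^{-\mathrm i\pi/4}\sqrt{q(\eta)/(2\pi)}$ in the integrand. By Plancherel's theorem and Bessel's inequality, for $u\in L^2(\mathbb R)$,

$$
\|\psi_w(x,\cdot)\|_2=1,\qquad\sum_w|\tilde\psi_w(z)|^2\le\kappa^2,\qquad\sum_w|\langle u,\tilde\psi_w(x,\cdot)\rangle|^2\le\kappa\|u\|_2^2. \tag{9}
$$

The *ray* of $w$ is the line $y_w(x)=2\pi w_2/\sqrt\kappa+x\eta_w/q(\eta_w)$. The slopes fill $[-10,10]$ with gaps $\asymp\kappa^{-1/2}$. For each slope, the intercepts have spacing $2\pi\kappa^{-1/2}$.

Substitute $\eta=\eta_w+\sqrt\kappa\,t$. After its linear part is subtracted, $q$ has bounded $t$-derivatives of every order. Integration by parts therefore gives, for $0\le x\le1$ and every $A$,

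$$
|\psi_w(x,y)|+\kappa^{-1/2}|\tilde\psi_w(x,y)|\le C_A\kappa^{1/4}\big(1+\sqrt\kappa\,|y-y_w(x)|\big)^{-A}. \tag{10}
$$

By (8), the part of a beam at vertical distance at least $\rho/2$ from its ray is negligible.

The substitution $y=|x|\sinh t$ gives the classical identity

$$\int k(x,y)e^{-\mathrm i\eta y}\,dy=\mathrm i\pi H_0^{(1)}(q(\eta)|x|),\qquad|\eta|<\kappa.$$

Call this multiplier $\hat k_x(\eta)$. The large-argument expansion of the Hankel function gives, for $q\ge\kappa/11$ and $\kappa|x|\ge1$,

$$
\beta(\eta)\hat k_x(\eta)=|x|^{-1/2}e^{\mathrm iq|x|}\big(1+O(1/(\kappa|x|))\big). \tag{11}
$$

The next lemma says that antennas couple each beam only to itself, and only forwards.

**Lemma 8.** Let $I,I'$ be strips, with the left edge of $I$ minus that of $I'$ equal to $d$, where $|d|\ge\varepsilon$. Consider only beams whose rays have height in $[\sigma/8,1-\sigma/8]$ on both strips. Summing over antennas, put

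$$\Gamma_{ww'}=m^{-2}\sum_{z\in I}\sum_{z'\in I'}\overline{\psi_w(z)}\,k(z-z')\,\tilde\psi_{w'}(z').$$

Let $\alpha(d)=d^{-1/2}$ for $d>0$, and $\alpha(d)=0$ for $d<0$. Then, for each $w$,

$$\sum_{w'}\mathbb E\big|\Gamma_{ww'}-\alpha(d)\mathbf 1_{w=w'}\big|^2\le CL^{-54}.$$

*Proof.* By (10), integrals of these beams over $y\in[0,1]$ may be extended to $\mathbb R$ with negligible error. There are only $O(\kappa)$ such beams.

*Mean.* Up to a negligible error, $\mathbb E\Gamma_{ww'}=\int\overline{f_w}f_{w'}\mu$. Here $\mu(\eta)$ is the average of $\beta\hat k_{x-x'}e^{-\mathrm iq(x-x')}$ over the horizontal ranges of the two strips.

Apply (11). For $d>0$ the phases cancel. For $d<0$ the remaining phase is $e^{2\mathrm iq(x'-x)}$, whose average is $O(1/(\kappa\tau))$. In either case, on the support of $f_w$,

$$|\mu-\alpha(d)|\le C(\tau+\kappa^{-1})|d|^{-3/2}+C(\kappa\tau)^{-1}|d|^{-1/2}\le CL^{-57}.$$

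By Bessel's inequality, the squared biases sum to $O(L^{-114})$.

*Variance.* Let $F_{w'}(z,z')$ be the summand. Its orthogonal decomposition in the two independent variables gives

$$\operatorname{Var}\Gamma_{ww'}\le m^{-1}\mathbb E|\mathbb E_{z'}F_{w'}|^2+m^{-1}\mathbb E|\mathbb E_zF_{w'}|^2+m^{-2}\mathbb E|F_{w'}|^2.$$

We sum each of the three expectations over $w'$.

- The first sum is at most $C\kappa/|d|$, by the last inequality in (9) and $\int|k(x,y)|^2dy=\pi/|x|$.
- For the second, (11) and Plancherel show that $\int\overline{\psi_w(x,y)}k(x-x',y-y')\,dy$ has squared $L^2(dy')$ norm at most $C/(\kappa|d|)$. The middle inequality in (9) then bounds the sum by $C\kappa/|d|$.
- The third sum is at most $C\kappa^2/d^2$, by (9) and $|k|\le C/|d|$.

Finally, $\kappa/(m|d|)\le CL^{-54}$. ∎

### 5.2 Configurations

A *configuration* consists of an ordered pair of cell columns whose left edges differ by at least $1/8$, and a shift $u\in\{0,\tau,\dots,h-\tau\}$. We describe the case where the left edges are $a<b$. The other case is its mirror image.

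For each cell $A$ in the first column and $B$ in the second, consider the line through the midpoints of their left edges. Its slope has modulus at most $8$. Assign to $(A,B)$ a set of $\lfloor c\kappa\sigma^2\rfloor$ beams whose slopes, and whose heights at $x=a$, are within $\sigma/8$ of those of this line. Distinct pairs receive disjoint sets. These are the *active* beams.

Put $N=(b-a)/h+L\le L^5$, and let $x_j=a+u+(j-1)h$ for $1\le j\le N$. Each active beam has $N$ virtual stations. Station $j$ receives in the strip starting at $x_j$. It transmits in the nine strips starting at $x_j+(i+1)\varepsilon$, for $0\le i\le8$, with weights

$$c_i=(-1)^i\binom8iL^8h^{1/2}=O(L^{11/2}).$$

Since $Lh=\sigma/L$, the rays satisfy the hypothesis of Lemma 8 on all these strips. For a beam assigned to $(A,B)$, the first $L$ stations lie in $A$ and the last $L$ lie in $B$.

In one channel use, called a *beam slot*, the stations have symbols $X_{w,j}$. By the dithering of Lemma 2, these are independent and uniform, hence centred. Ideally, an antenna $z'$ in transmit strip $i$ of station $j$ sends

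$$
\Lambda c_i\sum_wX_{w,j}\tilde\psi_w(z'),\qquad\Lambda^2=\frac1{\tau\kappa^2L^{17}}. \tag{12}
$$

Summing over the antennas of its receive strip, station $(w,j)$ observes

$$
S_{w,j}=\operatorname{Re}\frac{\sqrt n}{\Lambda m^2}\sum_z\overline{\psi_w(z)}\,Y_z. \tag{13}
$$

### 5.3 Local implementation

One node of each tile acts as its *processor*. A tile meets at most one strip used by the configuration. Its processor handles the active beams whose rays cross that strip's left edge inside the tile. There are $O(\kappa\rho)$ such beams. The processor communicates with the antennas of that strip in its own tile and in the two vertical neighbours.

In a transmit strip, the processor sends each of these antennas its part of the sum in (12), clipped to modulus $\kappa\ell$. In a receive strip, it collects their observations and evaluates (13) from those alone. All complex numbers passed are clipped at $n^{C}$ and rounded to precision $n^{-C}$, so each takes $O(\ell)$ nats.

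For $C$ large, these modifications change each $S_{w,j}$ by $O(n^{-10})$ in mean square. The omitted terms are negligible by (10). Clipping has negligible probability, by (9), Hoeffding's inequality and the Gaussian tail bound. All coefficients involved are bounded by a fixed power of $n$.

We use all configurations equally often. An antenna then transmits in at most a fraction $9\tau/h$ of the beam slots. Its average power is at most

$$C(\tau/h)\Lambda^2L^{11}\kappa^2\ell^2=C\ell^2/L\le1.$$

### 5.4 Rate per beam slot

By (5), $\sum_ic_i\,\alpha(rh-(i+1)\varepsilon)$ equals $g(r)$ for $r\ge1$, and $0$ for $r\le0$. We may therefore write each beam in the form (6), with an error $E_{w,j}$ that includes all crosstalk.

The thermal noise in (13) has expected variance at most $n/(\Lambda^2m^3)\le CL^{-103}$. The symbols are independent and centred, so Lemma 8 gives

$$\mathbb E_{\rm positions}\,\mathbb E\big[E_{w,j}^2\big]\le CNL^{11}L^{-54}+CL^{-103}+O(n^{-10})\le CL^{-38}.$$

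A *link* is a configuration together with one of its active beams. Call it *good* if $\mathbb EE_{w,j}^2\le L^{-14}$ at all its stations. By Markov's inequality, a link is bad with probability at most $CL^5L^{-38}L^{14}=CL^{-19}$.

There are at most $L^{12}$ ordered pairs of cells. A second use of Markov's inequality shows that, with probability $1-O(L^{-7})$, at least half of the links assigned to every pair are good.

By Lemmas 2 and 7, all good links of a configuration simultaneously carry $c\log^3L$ nats per beam slot. Bad links send dummy symbols. Each column pair receives at least a fraction $\sigma^2$ of the slots. Hence every ordered pair of cells whose columns differ by at least $1/8$ obtains

$$
c\kappa\sigma^4\log^3L\quad\text{nats per beam slot.} \tag{14}
$$

Now take any pairing, with total throughput $T'$. Each cell sends and receives at most $2\sigma^2T'$. Split each message equally among the intermediate cells whose columns differ by at least $1/8$ from those of both endpoints. At least half of all cells qualify. On each leg, an ordered pair of cells carries at most $4\sigma^4T'$. Thus (14) supports

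$$T'=c\kappa\log^3L\asymp W\log^3(n/W).$$

It remains to show that the local communication takes little time.

### 5.5 Cost of cooperation

Each station is hosted by the processor handling its beam in its receive strip. One *cell processor* per cell runs the source encoders and destination decoders of Lemma 7.

Run many independent copies of every configuration in lock-step. Rotate the processor roles among the copies, so that all nodes of a tile or cell serve equally often. Between successive code symbols, deliver the local traffic of all copies in bulk using Proposition 3.

As the number of copies grows, the probability that any bulk delivery fails tends to $0$. An outer code across copies with the same processors corrects the independent failures of individual link codes. Its rate loss tends to $0$ with their error probability.

There are four kinds of local traffic. A *load* below is the number of nats per node per beam slot.

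1. **Antennas and tile processors.** An antenna is active in a fraction $O(\tau/h)$ of the slots, and then exchanges $O(\ell)$ nats. After rotation, the load on the processor side has the same order, $O(\ell\tau/h)$.

2. **Station symbols sent to the nine transmit processors.** A tile is active in a fraction $O(\rho/h)$ of the slots, and then handles $O(\kappa\rho)$ symbols. It has $\asymp n\rho^2$ nodes, so the load is $O(\ell/(Rh))$.

3. **Symbols exchanged between the first or last $L$ stations and their cell processor.** A given column is an end column in a fraction $O(\sigma)$ of the configurations. The load on the station side is therefore $O(\ell\sigma/(Rh))$. Rotation over the cell gives the same bound on the other side.

4. **Messages moved to, from and between the processors of a cell.** The load is $O(T'/n)=O(\ell^3/R)$.

For each range $\zeta$ below, $R\zeta\ge1$. Proposition 3 thus bounds the time by $C\ell^4R\zeta$ times the load. Up to constants:

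| Traffic | Load | Range $\zeta$ | Time per beam slot |
|---|---|---|---|
| 1 | $\ell\tau/h$ | $\rho$ | $\ell^5R\tau\rho/h\asymp\ell^5/L$ |
| 2 | $\ell/(Rh)$ | $\varepsilon$ | $\ell^5\varepsilon/h=\ell^5/L$ |
| 3 | $\ell\sigma/(Rh)$ | $\sigma$ | $\ell^5\sigma^2/h=\ell^5/L$ |
| 4 | $\ell^3/R$ | $\sigma$ | $\ell^7/L^3$ |

Since $L\ge\ell^6$, the total is $o(1)$. This proves Theorem 1(b). ∎

## 6. Proof of Theorem 1(a)

**Lemma 9.** Let $A,B$ be unit squares at distance between $1$ and $10$. For every $\omega>0$ and integer $p\ge1$, the kernel $e^{\mathrm i\omega|z-z'|}/|z-z'|$ is within $Ce^{-p}$, in $L^2(A\times B)$, of a kernel of rank at most $Cp(\omega+p)$.

*Proof.* Choose a smooth $\chi$ equal to $1$ on $A$, supported in its $1/4$-neighbourhood, and satisfying $|\partial^\alpha\chi|\le(Cp)^{|\alpha|}$ for $|\alpha|\le2p$. One obtains it by convolving an indicator with $2p$ mollifiers of width $c/p$.

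Fix $z'\in B$ and put $r=|z-z'|$. Then

$$(\Delta+\omega^2)(e^{\mathrm i\omega r}a)=e^{\mathrm i\omega r}\mathcal Da,\qquad\mathcal Da=\Delta a+\mathrm i\omega(2\nabla r\cdot\nabla a+a/r).$$

On the support of $\chi$, the functions $1/r$ and $\nabla r$ are uniformly analytic: their derivatives of order $\alpha$ are bounded by $C_0^{|\alpha|+1}\alpha!$. For functions supported there, and $j\le2p$, define

$$\|a\|_{(j)}=\max_{|\alpha|\le j}(C_2p)^{-|\alpha|}\|\partial^\alpha a\|_\infty,$$

where $C_2\ge4C_0$ is large enough that $\|\chi\|_{(2p)}\le1$.

In Leibniz's rule, $\binom\alpha\gamma\gamma!\le(2p)^{|\gamma|}$. So multiplication by $1/r$, or by a component of $\nabla r$, increases this norm by at most the factor $C_0\sum_{\gamma\in\mathbb N_0^2}2^{-|\gamma|}=4C_0$. Consequently $\|\mathcal Da\|_{(j-2)}\le M\|a\|_{(j)}$, where $M=Cp(\omega+p)$. Iterating,

$$\big\|(\Delta+\omega^2)^p(\chi e^{\mathrm i\omega r}/r)\big\|_\infty\le CM^p.$$

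Expand $\chi e^{\mathrm i\omega r}/r$ in a Fourier series on the square of side $2$ concentric with $A$. By Parseval's identity, discarding all frequencies with $\big||\xi|^2-\omega^2\big|>eM$ causes an $L^2$ error of at most $Ce^{-p}$.

The retained frequencies do not depend on $z'$. They are lattice points in an annulus or disc of area $O(M)$ and outer radius $O(\omega+\sqrt M)$, so there are $O(M)$ of them. ∎

**The cut-set bound.** Let $H$ be the channel matrix from the left half of the square to the right half. W.h.p., at least $n/5$ pairs cross in this direction. For every $t>0$,

$$
\frac T5\le\max_{\Sigma\succeq0,\ \operatorname{tr}\Sigma\le n}\log\det(I+H\Sigma H^*)\le\Phi_t+\frac nt, \tag{15}
$$

where $\Phi_t=\log\det(I+tHH^*)$. The second inequality follows from $\det(I+AB)\le\det(I+A)\det(I+B)$ for positive semidefinite matrices, applied to $\Sigma/t$ and $tH^*H$.

The function $|z-z'|^{-2}$ is integrable over the product of the two halves, so $\mathbb E\|H\|_F^2\le Cn$. If $R<3$, take $t=1$, which gives $\mathbb E\Phi_1\le Cn$.

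**Low-rank approximation.** Suppose $R\ge3$. Take $t=R$, $p=\lceil\log R\rceil$ and $J'=\lceil\log_2R\rceil$.

Assign each pair of points on opposite sides to the first level $j$ at which their dyadic squares do not touch. The parents of those squares touch each other, and hence touch the dividing line. So there are $O(2^j)$ such pairs of squares at level $j$.

For $j\le J'$, rescale each pair and apply Lemma 9 with $\omega=\kappa2^{-j}$. The total rank is at most

$$C\sum_{j\le J'}2^jp(\kappa2^{-j}+p)\le C(\kappa+R)p^2\le C\kappa p^2.$$

The total squared $L^2$ error is at most $C\sum_j2^j4^{-j}e^{-2p}\le CR^{-2}$.

In every remaining pair of points, the receiver is within $1/R$ of the dividing line. The corresponding part of $H$ has rank at most the number of such receivers, whose mean is at most $\kappa$. Thus $H=H_1+H_2$, where

$$\mathbb E\operatorname{rank}H_1\le C\kappa\log^2R,\qquad\mathbb E\|H_2\|_F^2\le Cn/R^2.$$

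For the largest $\operatorname{rank}H_1$ singular values $s$ of $H$, use $\log(1+Rs^2)\le2\log R+s^2/R$. By the Eckart–Young theorem, the squares of the others sum to at most $\|H_2\|_F^2$. Therefore

$$\mathbb E\Phi_R\le2\log R\ \mathbb E\operatorname{rank}H_1+\frac{\mathbb E\|H\|_F^2}R+R\,\mathbb E\|H_2\|_F^2\le C\kappa\log^3R.$$

In both cases, $\mathbb E\Phi_t+n/t\le CU$, where $U=\min\{n,\ W\log^3(2+n/W)\}$.

**Concentration.** Deleting node $i$ changes $\Phi_t$ by at most $\log(1+t/d_i^2)$, where $d_i$ is its nearest-neighbour distance. Since $\Pr(d_i<u)\le\pi nu^2$ and $t\le n$, this change has second moment $O(\ell^2)$. The Efron–Stein inequality gives $\operatorname{Var}\Phi_t\le Cn\ell^2$.

If $W\le n^{3/4}$ then $U\ge c\sqrt n\,\ell^3$, and otherwise $U\ge cn^{3/4}$. Hence $\operatorname{Var}\Phi_t=o(U^2)$. Chebyshev's inequality and (15) give $T\le CU$ w.h.p. ∎

## References

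1. S.-H. Lee and S.-Y. Chung, Capacity scaling of wireless ad hoc networks: Shannon meets Maxwell. arXiv:1002.1337.
2. A. Özgür, O. Lévêque and D. Tse, Linear capacity scaling in wireless networks: beyond physical limits? arXiv:1002.3065. See also their Spatial degrees of freedom of large distributed MIMO systems and wireless ad hoc networks, *IEEE J. Sel. Areas Commun.* 31 (2013).
3. A. Özgür, O. Lévêque and D. Tse, Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks. *IEEE Trans. Inf. Theory* 53 (2007).
4. M. Franceschetti, M. D. Migliore and P. Minero, The capacity of wireless networks: information-theoretic and physical limits. *IEEE Trans. Inf. Theory* 55 (2009).
5. J. Ghaderi, L.-L. Xie and X. Shen, Hierarchical cooperation in ad hoc networks: optimal clustering and achievable throughput. *IEEE Trans. Inf. Theory* 55 (2009). See also L.-L. Xie, arXiv:0809.1205.
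6. S.-N. Hong and G. Caire, On the performance of optimized dense device-to-device wireless networks. arXiv:1402.1815.
7. U. Niesen, Interference alignment in dense wireless networks. arXiv:0912.0868.
8. A. Özgür and O. Lévêque, Throughput-delay trade-off for hierarchical cooperation in ad hoc wireless networks. arXiv:0802.2013.
9. R. Kolte, A. Özgür and A. El Gamal, Capacity approximations for Gaussian relay networks. *IEEE Trans. Inf. Theory* 61 (2015).
10. S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, Noisy network coding. *IEEE Trans. Inf. Theory* 57 (2011); arXiv:1002.3188.
11. R. I. Oliveira, Sums of random Hermitian matrices and an inequality by Rudelson. *Electron. Commun. Probab.* 15 (2010); arXiv:1004.3821.
12. E. M. Stein, *Harmonic Analysis*. Princeton University Press, 1993.
13. B. Beckermann and A. Townsend, On the singular values of matrices with displacement structure. *SIAM J. Matrix Anal. Appl.* 38 (2017).
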